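\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline{\partial}}
\newcommand{\nab}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\ta}{\mathfrak a}
\newcommand{\jj}{\mathfrak j}
\newcommand{\UU}{\mathbf U}
\newcommand{\BB}{\mathbf B}
\newcommand{\PP}{\mathbf P}
\newcommand{\pp}{\mathbf p}
\newcommand{\CL}{C_\Lambda}
\newcommand{\nn}[1]{[\![#1]\!]}
\allowdisplaybreaks

\begin{document}
\title{\bf Uniform Anisotropic Regularity and Incompressible Limit of Free-Boundary Ideal MHD Equations\\ under the Rayleigh--Taylor Sign Condition}
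\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the incompressible limit of the three-dimensional free-boundary compressible ideal magnetohydrodynamic (MHD) equations when the surface is stabilized only by the Rayleigh--Taylor sign condition. There is no surface tension and no resistivity, and the tangential magnetic field is otherwise arbitrary. Only the first two time derivatives of the velocity need to be bounded initially, so that the higher ones may blow up as the Mach number $\eps$ tends to zero. The velocity, the magnetic field and the flow map converge at the rate $\eps^2$, up to the error in the initial data. The proof uses the structure of the Lorentz force exploited by Ju, Wang and Zhang at a rigid wall, which exchanges one spatial derivative for two material derivatives. We combine it with a scale of spaces in which the derivative along the frozen-in magnetic field has the same order as the material derivative. In this scale no energy estimate has to mix time and space derivatives, and this removes the loss of powers of $\eps$ caused by the moving surface.
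\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study a compressible, perfectly conducting liquid that fills a moving region $\Om(t)$ and is surrounded by a vacuum without magnetic field. Its density $\rho$, velocity $u$, magnetic field $B$ and pressure $p$ satisfy
\begin{equation}\label{MHD}
\begin{cases}
D_t\rho+\rho\,\nab\cdot u=0,\\
\rho D_tu=B\cdot\nab B-\nab P,\qquad P:=p+\frac12|B|^2,\\
D_tB=B\cdot\nab u-B\,\nab\cdot u,\qquad \nab\cdot B=0
\end{cases}
\qquad\text{in }\Om(t),
\end{equation}
where $D_t=\p_t+u\cdot\nab$. We fix $\gamma\ge1$ and use the equation of state
\begin{equation}\label{eos}
\rho=(1+\gamma\eps^2p)^{1/\gamma},\qquad\text{so that}\qquad d\log\rho=\eps^2\kappa\,dp,\quad\kappa:=\rho^{-\gamma}.
\end{equation}
The parameter $\eps\in(0,1]$ is the Mach number. The surface $\p\Om(t)$, with outer unit normal $n$, moves with the fluid, and
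\begin{equation}\label{bc}
P=0,\qquad B\cdot n=0\qquad\text{on }\p\Om(t).
\end{equation}
The \emph{Rayleigh--Taylor sign condition} asks that
\begin{equation}\label{RT}
\ta:=-n\cdot\nab P
\end{equation}
be bounded below by a positive constant on $\p\Om(t)$.

As in \cite{GW,LZ}, the initial region is $\Om=\mathbb T^2\times(-1,1)$, and both components of $\Sigma=\p\Om$ are free. Let $\eta(t,\cdot):\Om\to\Om(t)$ be the flow map, with $\eta(0,y)=y$. From now on all unknowns are regarded as functions of $(t,y)$, so $D_t$ becomes $\p_t$. We write $\p=(\p_1,\p_2,\p_3)$ for the derivatives in $y$ and
\[
\nab_i=A^k_i\p_k,\qquad A=(\p\eta)^{-1},\qquad J=\det\p\eta
\]
for the Eulerian ones. Repeated indices are summed. The vector field $\rho^{-1}B\cdot\nab$ commutes with $D_t$, so it does not depend on time in these coordinates. Together with the conservation of mass, this gives
\begin{equation}\label{frozen}
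\rho^{-1}B\cdot\nab=\p_b:=b\cdot\p,\qquad b:=B_0/\rho_0,\qquad B=\rho\,\p_b\eta,\qquad\rho J=\rho_0 .
\end{equation}
The problem now reads
\begin{equation}\label{L}
\begin{cases}
\eta_t=u&\text{in }[0,T]\times\Om,\\
\rho u_t-\rho\p_bB+\nab P=0&\text{in }[0,T]\times\Om,\\
B_t-\rho\p_bu-\eps^2\kappa p_tB=0&\text{in }[0,T]\times\Om,\\
\eps^2\kappa p_t+\nab\cdot u=0,\quad\nab\cdot B=0&\text{in }[0,T]\times\Om,\\
P=0&\text{on }[0,T]\times\Sigma,\\
(\eta,u,B,P)=(\mathrm{Id},u_0,B_0,P_0)&\text{at }t=0.
\end{cases}
\end{equation}
The conditions on the divergence and on the normal component of $B$ are propagated by the flow. We therefore impose them on the data:
\begin{equation}\label{constraint}
\p\cdot B_0=0\ \text{ in }\Om,\qquad B_0^3=0\ \text{ on }\Sigma.
\end{equation}
The data are \emph{compatible up to order $k$} if the time derivatives computed from \eqref{L} satisfy
\begin{equation}\label{comp}
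\p_t^jP|_{t=0}=0\quad\text{on }\Sigma,\qquad0\le j\le k.
\end{equation}

\subsection{An overview of previous results}

The incompressible limit of inviscid flows goes back to Klainerman--Majda \cite{KM}. We refer to Schochet \cite{Sch}, M\'etivier--Schochet \cite{MS} and Alazard \cite{Ala} for the Euler equations in fixed domains. For a free surface under the Rayleigh--Taylor condition, the limit was first justified by Lindblad--Luo \cite{LL}; see also Luo \cite{Luo}, and Disconzi--Luo \cite{DL} for surface tension. These works require uniform bounds on high-order time derivatives of the data. Luo--Zhang \cite{LuZ} later relaxed this requirement by means of paradifferential calculus.

A magnetic field tangent to the boundary creates a further difficulty. The vorticity estimate loses a derivative, and already at a rigid wall the linearized problem is ill-posed in standard Sobolev spaces (Ohno--Shirota \cite{OS}). For this reason one works in anisotropic spaces of the type introduced by Chen \cite{Chen}. The low Mach number limit at a rigid wall was obtained in such spaces by Wang--Zhang \cite{WZ}, Secchi \cite{Sec} and Ju--Wang--Zhang \cite{JWZ}.

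For the free-boundary problem \eqref{MHD}--\eqref{RT}, both ends of the limit are well-posed. The incompressible system was treated by Hao--Luo \cite{HL}, Gu--Wang \cite{GW}, Ifrim--Pineau--Tataru--Taylor \cite{IPTT} and Hao--Yang \cite{HY}. For fixed $\eps$, the compressible system was solved by Trakhinin--Wang \cite{TW}, and Lindblad--Zhang \cite{LZ} proved estimates without loss of regularity. The estimates in \cite{TW,LZ} are not uniform in $\eps$.

The passage to the limit is known when an additional regularizing mechanism is present. Zhang proved it for resistive MHD \cite{Zres}, where diffusion makes up for the lost derivative. He also proved it for current-vortex sheets \cite{Zcvs1,Zcvs2}, where surface tension or a stability condition on the magnetic fields on the two sides gives the interface extra regularity. These are the results closest to ours. None of their mechanisms is available in \eqref{MHD}--\eqref{RT}. The incompressible limit for free-boundary ideal MHD was proposed as a further problem in \cite{WZ}, and to our knowledge it has remained open under the sign condition alone.

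\begin{center}
\begin{tabular}{|l|c|c|}
\hline Boundary & Euler & Ideal MHD\\
\hline Rigid wall & \cite{Sch,Ala} & \cite{WZ,Sec,JWZ}\\
\hline Free, with surface tension & \cite{DL,LuZ} & \cite{Zcvs1}\\
\hline Free, with magnetic stabilization & & \cite{Zcvs2}\\
\hline Free, sign condition only & \cite{LL,Luo,LuZ} & this paper\\
\hline
\end{tabular}\\[4pt]
Table 1: Incompressible limits in domains with boundary.
\end{center}

\subsection{Anisotropic Sobolev spaces}

A \emph{word} is a composition of the operators $\p_t,\p_b,\p_1,\p_2,\p_3$. Its \emph{order} $|D|$ is computed by counting $\p_t$ and $\p_b$ once and each $\p_i$ twice. For $n\in\mathbb N$ we set
\[
\|f\|_{Y^n}:=\sum_{l+2|\alpha|\le n}\|\p_b^l\p^\alpha f\|_0 ,
\]
so that $H^n(\Om)\subset Y^n\subset H^{\lfloor n/2\rfloor}(\Om)$. We fix an even integer $m\ge20$ and the weights
\[
\mu_k:=\eps^{(k-2)_+},\qquad\text{that is,}\qquad\mu_0=\mu_1=\mu_2=1,\quad\mu_3=\eps,\quad\mu_4=\eps^2,\ \dots
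\]
The energy functional is
\begin{equation}\label{E}
E(t):=\sum_{k=0}^m\mu_k\|\p_t^k(u,B)\|_{Y^{m-k}}+\sum_{k=0}^{m-1}\mu_{k+1}\|\p\p_t^kP\|_{Y^{m-1-k}}+\mu_{m+1}\|\p_t^mP\|_0 .
\end{equation}

\subsection{Main results}

\begin{thm}[\textbf{Uniform-in-$\eps$ estimate}]\label{thm1}
Let $s=m+3$ and $M,c_0>0$. There are $T,\eps_0,C>0$, depending only on $m,M,c_0,\gamma$, with the following property. Let $0<\eps\le\eps_0$. Suppose that $(u_0,B_0,P_0)\in H^s(\Om)$ satisfies \eqref{constraint}, is compatible up to order $s-1$, has $-n\cdot\p P_0\ge c_0$ on $\Sigma$, and obeys
\begin{equation}\label{prep}
\|(u_0,B_0,P_0)\|_s+\eps^{-2}\|\p\cdot u_0\|_{s-1}+\eps^{-1}\big\|\Delta P_0+\p_iu_0^j\p_ju_0^i-\p_iB_0^j\p_jB_0^i\big\|_{s-2}\le M.
\end{equation}
Then \eqref{L} has a unique solution on $[0,T]$ with
\[
\operatorname*{ess\,sup}_{[0,T]}E\le C,\qquad\|\p\eta-I\|_\infty\le\tfrac18,\qquad\ta\ge c_0/4 .
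\]
\end{thm}

\begin{rmk}[Preparation of the data]
Condition \eqref{prep} bounds $u_t$ and $u_{tt}$ at $t=0$, and it keeps $\p_t\ta$ bounded. It does not bound higher time derivatives uniformly. For example, adding $\eps\chi$ to $P_0$, with $\chi\in C_c^\infty(\Om)$, preserves all hypotheses up to a change of $M$, and it changes $\p_t^3u(0)$ by a term of size $\eps^{-1}$. We do not claim that \eqref{prep} is necessary.
\end{rmk}

\begin{rmk}[Scope]
The field $B_0$ may be large, and it may vanish on any part of $\Sigma$. The barotropic law and the flat initial surface are the setting of the existence theorem for fixed $\eps$ that we quote (Theorem \ref{LZ}). We have not tried to minimize $m$.
\end{rmk}

The limit system is the free-boundary incompressible MHD system. With $\nab^0$ the gradient associated with $\eta^0$, and $b^0=B_0^0$, it reads
\begin{equation}\label{IMHD}
\begin{cases}
\eta^0_t=u^0,\quad u^0_t-\p_{b^0}B^0+\nab^0P^0=0,\quad B^0=\p_{b^0}\eta^0,\quad\nab^0\cdot u^0=\nab^0\cdot B^0=0&\text{in }[0,T]\times\Om,\\
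P^0=0&\text{on }[0,T]\times\Sigma,\\
(\eta^0,u^0,B^0)=(\mathrm{Id},u^0_0,B^0_0)&\text{at }t=0.
\end{cases}
\end{equation}

\begin{thm}[\textbf{The incompressible limit}]\label{thm2}
Consider a family of data as in Theorem \ref{thm1}, with $M$ and $c_0$ fixed, and assume that
\[
\delta_\eps:=\|(u_0-u_0^0,B_0-B_0^0)\|_0\to0\qquad\text{as }\eps\to0.
\]
Then $(\eta,u,B,P)$ converges in $C([0,T];H^\sigma(\Om))$, for every $\sigma<m/2$, to a solution of \eqref{IMHD} that satisfies the sign condition. Moreover, with $C$ depending only on $m,M,c_0,\gamma$,
\begin{equation}\label{rate}
\sup_{[0,T]}\|(\eta-\eta^0,u-u^0,B-B^0)\|_0\le C(\eps^2+\delta_\eps),\qquad\sup_{[0,T]}\|P-P^0\|_1\le C(\eps+\delta_\eps^{8/9}).
\end{equation}
\end{thm}

Every sufficiently regular incompressible flow that satisfies the sign condition is reached in this way.

\begin{prop}[\textbf{Existence of data}]\label{propdata}
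Let $u_0^0,B_0^0\in H^s(\Om)$ be divergence free, with $B_0^0$ tangent to $\Sigma$. Define $P_0^0\in H^1_0(\Om)$ by
\[
-\Delta P^0_0=\p_iu_0^{0,j}\p_ju_0^{0,i}-\p_iB_0^{0,j}\p_jB_0^{0,i},
\]
and assume $-n\cdot\p P_0^0\ge2c_0$ on $\Sigma$. Then for small $\eps$ there are data as in Theorem \ref{thm1}, with $M$ independent of $\eps$, such that $B_0=B_0^0$ and $\|(u_0-u_0^0,P_0-P_0^0)\|_s\le C\eps^2$.
\end{prop}

\subsection{Organization of the paper}

Section \ref{strategy} explains the obstacles and the way around them. Theorem \ref{thm1} is proved in Section \ref{uniform} and Theorem \ref{thm2} in Section \ref{limit}. Appendix \ref{appA} contains the product and elliptic estimates. Appendix \ref{appB} deals with the initial data and proves Proposition \ref{propdata}.

\subsection*{List of Notations}
\begin{itemize}
\item $\|\cdot\|_k$ and $\|\cdot\|_\infty$ are the norms of $H^k(\Om)$ and $L^\infty(\Om)$, and $|\cdot|_0$ is the norm of $L^2(\Sigma)$.
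\item $\TP$ stands for $\p_1$ or $\p_2$, and $[D,f]g=D(fg)-fDg$.
\item $dx=J\,dy$. On $\Sigma$ we put $N_i=\pm JA^3_i$, so that $N\,dy'=n\,dS$.
\item $\nn f_{n,r}:=\sum_{k=0}^n\eps^{(k-r)_+}\|\p_t^kf\|_{Y^{n-k}}$. Thus $r$ is the number of time derivatives that carry no weight.
\end{itemize}

\section{Difficulties and strategies}\label{strategy}

\subsection{Motivation to define $E(t)$: the Lorentz force}

The curl of the induction equation contains $\eps^2\kappa\nab p_t\times B$, which has one derivative too many. We treat it by the observation of \cite{WZ,JWZ}. If the momentum equation is written as $\nab p=-\rho u_t-B\times(\nab\times B)$, the bad term splits into a positive contribution to the energy and a multiple of $\eps^2B\times u_{tt}$. One spatial derivative has thus been exchanged for two material derivatives. This is why $\p_i$ has order two.

\subsection{Two commuting derivatives instead of one}

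At a rigid wall, the div-curl estimate for $D_t^ku$ receives its boundary datum from $u\cdot n=0$. Energy estimates are then needed only for powers of $D_t$, as in \cite{JWZ}. On a free surface the boundary datum is unknown, and it would normally come from energy estimates for $\TP^\alpha\p_t^k$. For $k\ge2$ these estimates lose a factor $\eps^{-1}$. Indeed, the commutator of $\TP$ with $\nab\cdot$ is paired with $\p_t^kP$, which is larger than $\p_t^ku$ by that factor.

We avoid such estimates altogether. Up to the pressure, the equations turn a time derivative of $(u,B)$ into $\p_b$. Since $\p_b$ commutes with $\p_t$, we can give both derivatives order one, and the conversion then costs neither regularity nor a power of $\eps$. Energy estimates are needed only for
\[
\p_b^l\TP^\alpha\quad\text{with }l+2|\alpha|=m,\qquad\text{and}\qquad\p_t^m .
\]
The remaining derivatives of $P$ are recovered from a Dirichlet problem, descending from $\p_t^mP$ two time derivatives at a time. The use of the wave equation for the pressure in this way comes from \cite{LL}.

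\subsection{Alinhac good unknowns and the terms of order $m+1$}

The sign condition enters through the good unknowns of Alinhac \cite{Ali}. Their commutators contain derivatives of order $m+1$ of $\eta$ and of $u$. Those of $\eta$ are harmless in our scale. Since $m+1$ is odd, such a word contains $\p_t$ or $\p_b$, and $\p_t\eta=u$, $\p_b\eta=B/\rho$.

There is a single term of order $m+1$ in $u$. In \cite{JWZ,LZ} it is absorbed into a modified good unknown. We keep it as a source term and use the fact that its main part is paired with a derivative of $P$ that vanishes on $\Sigma$. Two integrations by parts then remove the extra derivative and produce no boundary integral.

\section{Uniform energy estimates}\label{uniform}

The core of the proof is the following a priori estimate. Its formulation, in which both the time and $\eps$ are used as small parameters, follows \cite{MS}.

\begin{prop}\label{apriori}
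There is $C_0=C_0(m,M,c_0,\gamma)$ such that for every $\Lambda\ge1$ there are $T_\Lambda,\eps_\Lambda>0$ with the following property. Let $\eps\le\eps_\Lambda$ and $T\le T_\Lambda$. If a smooth solution of \eqref{L}, with data as in Theorem \ref{thm1}, satisfies $E\le\Lambda$ on $[0,T]$, then
\[
E\le C_0,\qquad\|\p\eta-I\|_\infty\le\tfrac18,\qquad\ta\ge c_0/2\qquad\text{on }[0,T].
\]
\end{prop}

In this section the constants in $\lesssim$ depend only on $m,M,c_0,\gamma$, while $\CL$ may also depend on $\Lambda$. We choose $T_\Lambda$ and $\eps_\Lambda$ so small that $(T+\eps)\CL$ is small for each of the finitely many constants $\CL$ that occur. Note that $b$ is bounded in $H^s\subset C^{m+1}$. By Lemma \ref{initial} we have $E(0)\lesssim1$. The product rules of Lemma \ref{calculus} are used throughout.

\subsection{Lower-order bounds}

The first time derivatives of $u$, $B$ and $\p P$ carry no weight in $E$. Integrating in time and using \eqref{eos}, we get
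\begin{equation}\label{low}
\|\p\eta-I\|_{Y^{m-2}}+\|\rho-1\|_{Y^m}\le(T+\eps)\CL,\qquad\|(u,B)\|_{Y^{m-1}}+\|\p P\|_{Y^{m-2}}\lesssim1 .
\end{equation}
Also $|\p_t\ta|\le\CL$. This proves the last two assertions of Proposition \ref{apriori}.

Let $D$ be a nonempty word without $\p_t$. If $|D|\le m$, then \eqref{low} and $\p_b\eta=B/\rho$ bound $D\eta$. If $|D|=m+1$, then $D$ contains $\p_b$, which can be moved to the right at the cost of words of lower order. Hence
\begin{equation}\label{eta}
\|D\eta\|_0\lesssim1\quad(|D|\le m),\qquad\|D\eta\|_0+\|\p\eta\|_{Y^{m-1}}\lesssim1+\|B\|_{Y^m}\quad(|D|=m+1).
\end{equation}
Finally, the assumption $E\le\Lambda$, the boundary condition $P|_\Sigma=0$ and $\eta_t=u$ give
\begin{equation}\label{classes}
\nn{(u,B)}_{m,2}+\nn{(P,p)}_{m,1}+\nn{\p P}_{m-1,1}+\nn{\p\eta}_{m-1,3}+\nn{(\rho,\kappa)}_{m,3}\le\CL .
\end{equation}
For the last term we used $\nn{\eps^2p}_{m,3}\le\nn p_{m,1}$.

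\subsection{The basic energy identity}

By \eqref{frozen} and \eqref{constraint}, the field $\rho_0b$ is divergence free and tangent to $\Sigma$. Therefore
\begin{equation}\label{skew}
\io\rho f\,\p_bg\,dx=-\io\rho g\,\p_bf\,dx .
\end{equation}

\begin{lem}\label{identity}
Let $\pp=\PP-B\cdot\BB$, and suppose that
\begin{equation}\label{lin}
\begin{cases}
\rho\UU_t-\rho\p_b\BB+\nab\PP=R_1,\\
\BB_t-\rho\p_b\UU-\eps^2\kappa\pp_tB=R_2,\\
\eps^2\kappa\pp_t+\nab\cdot\UU=R_3 .
\end{cases}
\end{equation}
Then $\mathcal E:=\frac12\io(\rho|\UU|^2+|\BB|^2+\eps^2\kappa\pp^2)\,dx$ satisfies
\begin{equation}\label{en}
\Big|\ddt\mathcal E+\int_\Sigma\PP\,\UU\cdot N\,dy'-\io(R_1\cdot\UU+R_2\cdot\BB+R_3\PP)\,dx\Big|\le\CL\mathcal E .
\end{equation}
\end{lem}
\begin{proof}
Multiply the first two equations by $\UU$ and $\BB$, add, and integrate. The terms with $\p_b$ cancel by \eqref{skew}. By the third equation,
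\[
\io\nab\PP\cdot\UU\,dx=\int_\Sigma\PP\,\UU\cdot N\,dy'+\io\PP(\eps^2\kappa\pp_t-R_3)\,dx .
\]
The terms containing $\pp_t$ add up to $\eps^2\kappa\pp_t(\PP-B\cdot\BB)=\eps^2\kappa\pp_t\pp$. It remains to note that $\p_t(\rho J)=0$ and that $\p_tJ$ and $\p_t\kappa$ are bounded by $\CL$.
\end{proof}

We shall also use $\p_tN_i=(\nab\cdot u)N_i-N_j\nab_iu^j$. For any vector field $\xi$ it gives
\begin{equation}\label{normal}
(\xi_t-\xi\cdot\nab u)\cdot N=\p_t(\xi\cdot N)-(\nab\cdot u)\,\xi\cdot N\qquad\text{on }\Sigma.
\end{equation}

\subsection{Tangential energy estimates}

\begin{prop}\label{tangential}
Let $\mathcal S:=\sup_{[0,T]}\|(u,B)\|_{Y^m}$. On $[0,T]$ we have
\begin{align}
&\|\p_b^l\TP^\alpha(u,B)\|_0^2\lesssim1+\mathcal S\qquad\text{if }l+2|\alpha|=m,\label{tanS}\\
&\mu_m\|\p_t^m(u,B)\|_0+\mu_{m+1}\|\p_t^mP\|_0\lesssim1.\label{tanT}
\end{align}
\end{prop}

\begin{proof}
We treat two cases together:
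\[
\text{(S)}\quad D=\p_b^l\TP^\alpha,\ \ \mathcal T=\p_b,\ \ w=1;\qquad\qquad\text{(T)}\quad D=\p_t^m,\ \ \mathcal T=\p_t,\ \ l=m,\ \ w=\eps^{m-2}.
\]
If $l\ge1$, we write $D=\mathcal TD^-$, so that $|D^-|=m-1$. We put $\xi=D\eta$.

\smallskip
\textbf{Step 1: The equations for the good unknowns.} Each letter $X$ of a word satisfies $[X,\nab_i]=-(\nab_iX\eta^j)\nab_j$. By induction,
\begin{equation}\label{AGU}
D\nab_if=\nab_i(Df-\xi\cdot\nab f)+\xi\cdot\nab\nab_if+\mathcal C_i(f).
\end{equation}
Here $\mathcal C_i(f)$ is a linear combination, with constant coefficients, of products
\[
(\nab D_1\eta)\cdots(\nab D_r\eta)(\nab D_0f),\qquad r\ge1,
\]
in which $D_0,\dots,D_r$ are complementary subwords of $D$, none of them equals $D$, and only $D_0$ may be empty. The only terms with $|D_0|=m-1$ are those with $r=1$ and $D_1=\mathcal T$. Hence
\[
\mathcal C_i(u^i)=-R_*+\mathcal C',\qquad R_*:=l\,(\nab_i\mathcal T\eta^j)\nab_jD^-u^i,
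\]
where all terms of $\mathcal C'$ have $|D_0|\le m-2$. If $l=0$, then $R_*=0$.

Define
\[
\UU=Du-\xi\cdot\nab u,\qquad\BB=DB,\qquad\PP=DP-\xi\cdot\nab P,\qquad\pp=\PP-B\cdot\BB .
\]
Then $Dp=\pp+Z$, where $Z=\xi\cdot\nab P-\big(\frac12D|B|^2-B\cdot DB\big)$. Applying $D$ to \eqref{L} gives \eqref{lin}, with $R_3=R_3'+R_*$ and
\begin{align*}
R_1&=-\rho\p_t(\xi\cdot\nab u)-[D,\rho]u_t+[D,\rho\p_b]B-\xi\cdot\nab\nab P-\mathcal C(P),\\
R_2&=\rho\p_b(\xi\cdot\nab u)+[D,\rho\p_b]u+\eps^2[D,\kappa B]p_t+\eps^2\kappa Z_tB,\\
R_3'&=-\eps^2\kappa Z_t-\eps^2[D,\kappa]p_t-\xi\cdot\nab(\nab\cdot u)-\mathcal C' .
\end{align*}

\textbf{Step 2: The regular remainders.} Expand these expressions by the Leibniz rule. Apart from harmless coefficients, each factor is one of the following:
\begin{itemize}
\item a word of order at most $m$ applied to $u$, $B$, $p$, $\rho$ or $\kappa$;
\item a word of order at most $m-1$ applied to $\p P$;
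\item a word of order at most $m+1$ applied to $\eta$.
\end{itemize}
Here we use that $[D,\p_b]$ has order at most $m$. In each product the orders sum to at most $m+4$, apart from the Eulerian gradients in $\mathcal C$ and $\mathcal C'$, where the orders of the subwords sum to $m$. Since $m\ge20$, all factors but one can be placed in $L^\infty$. In case (S) no factor carries a weight, and so
\[
\|(R_1,R_2,R_3')\|_0+\|(\UU,\BB,\PP)\|_0\le\CL .
\]

In case (T) we also count powers of $\eps$ by means of \eqref{classes}. The following table gives an exponent $e$ such that the $L^2$ norm of the term is at most $\CL\eps^{-e}$. The index $i\in[1,m]$ is the number of time derivatives on the coefficient in the commutator.
\begin{center}
\begin{tabular}{|l|l|}
\hline Term & Exponent $e$\\
\hline $\xi$, $\p_b\xi$ & $m-3$\\
$\xi_t$, $Z_t$ & $m-2$\\
$[D,\rho]u_t$ & $(i-3)_++(m-1-i)_+\le m-2$\\
$[D,\rho\p_b](u,B)$ & $(i-3)_++(m-2-i)_+\le m-3$\\
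$\eps^2[D,\kappa B]p_t$, $\eps^2[D,\kappa]p_t$ & $(i-2)_++(m-i)_+-2\le m-3$\\
$\mathcal C(P)$ & $\sum_{j\ge1}(|D_j|-3)_++(|D_0|-1)_+\le m-2$\\
$\mathcal C'$ & $\sum_{j\ge1}(|D_j|-3)_++(|D_0|-2)_+\le m-4$\\
\hline
\end{tabular}
\end{center}
Thus $w\|(R_1,R_2,\UU,\BB)\|_0\le\CL$, $w\|R_3'\|_0\le\eps\CL$ and $\eps w\|\PP\|_0\le\CL$. In both cases we conclude that
\begin{equation}\label{reg}
w^2\Big|\io(R_1\cdot\UU+R_2\cdot\BB+R_3'\PP)\,dx\Big|\le\CL .
\end{equation}

\textbf{Step 3: The term of order $m+1$.} Assume $l\ge1$ and put $\pi=D^-P$, $\zeta=D^-u$. Then $JR_*=c_i^k\p_k\zeta^i$, where $c^k_i=lJ(\nab_i\mathcal T\eta^j)A^k_j$. The coefficient $c$ and its first derivatives in $(t,y)$ are bounded by $\CL$. In case (S), \eqref{low} also gives $\|c\|_\infty\lesssim1$. We split $\PP=\mathcal T\pi-\xi\cdot\nab P$.

Since $\mathcal T\pi=DP$ vanishes on $\Sigma$,
\[
\io\mathcal T\pi\,c^k_i\p_k\zeta^i\,dy=-\io\p_k(c^k_i\mathcal T\pi)\zeta^i\,dy=-\io\mathcal T(c^k_i\p_k\pi)\zeta^i\,dy+\mathcal R,
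\]
where $|\mathcal R|\le\CL(\|\p\pi\|_0+\|\mathcal T\pi\|_0)\|\zeta\|_0$. We now integrate $\mathcal T$ by parts.
\begin{itemize}
\item In case (S) there is no boundary term, because $b$ is tangent to $\Sigma$. The whole expression is at most $\CL\|\p\pi\|_0(\|\zeta\|_0+\|Du\|_0)\le\CL$.
\item In case (T) the exponents of $\p\pi$, $\pi_t$, $\zeta$, $\zeta_t$ are $m-2$, $m-1$, $m-3$, $m-2$. After multiplication by $w^2=\eps^{2m-4}$ and integration over $[0,t]$, the time integrals are at most $T\CL$. The endpoint terms are at most $\CL w^2\|\p\pi\|_0\|\zeta\|_0\le\eps\CL$.
\end{itemize}

For the second part of $\PP$ we use $\zeta=\p_tD^-\eta$:
\[
\int_0^t\!\!\io(\xi\cdot\nab P)c^k_i\p_k\zeta^i\,dy\,d\tau=\Big[\io(\xi\cdot\nab P)c^k_i\p_kD^-\eta^i\,dy\Big]_0^t-\int_0^t\!\!\io\p_t\big((\xi\cdot\nab P)c^k_i\big)\p_kD^-\eta^i\,dy\,d\tau .
\]
In case (S) the last integral is at most $T\CL$, and the endpoint terms are $\lesssim1+\mathcal S$ by \eqref{low} and \eqref{eta}. In case (T) the exponent of $\p D^-\eta$ is $m-4$, so that all terms are at most $\eps\CL$ after multiplication by $w^2$. Altogether,
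\begin{equation}\label{sing}
w^2\Big|\int_0^t\!\!\io R_*\PP\,dx\,d\tau\Big|\lesssim\begin{cases}1+\mathcal S&\text{in case (S)},\\1&\text{in case (T)}.\end{cases}
\end{equation}

\textbf{Step 4: The boundary term.} On $\Sigma$ we have $DP=0$ and $\nab P=-\ta n$. Hence $\PP=\ta|N|^{-1}\xi\cdot N$ there. By \eqref{normal} and $|\p_t\ta|\le\CL$,
\[
\Big|\int_\Sigma\PP\,\UU\cdot N\,dy'-\ddt\mathcal E_\Sigma\Big|\le\CL\mathcal E_\Sigma,\qquad\mathcal E_\Sigma:=\frac12\int_\Sigma\frac{\ta}{|N|}(\xi\cdot N)^2dy'\ge0 .
\]
Lemma \ref{initial} and the trace theorem give $w^2(\mathcal E+\mathcal E_\Sigma)(0)\lesssim1$. We insert \eqref{reg} and \eqref{sing} in \eqref{en} and apply Gr\"onwall's inequality, recalling that $T\CL\le1$. It follows that $w^2(\mathcal E+\mathcal E_\Sigma)$ is bounded by the right side of \eqref{sing}.

Finally, $w\|\xi\|_0\lesssim1$ in both cases, and $\|(B,\nab u,\nab P)\|_\infty\lesssim1$ by \eqref{low}. We can therefore return from $(\UU,\BB,\eps\pp)$ to $(Du,DB,\eps DP)$. Since $\eps\mu_m=\mu_{m+1}$, this proves \eqref{tanS} and \eqref{tanT}.
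\end{proof}

\subsection{Reduction of normal derivatives}

\subsubsection{Estimates of vorticity and current}

\begin{lem}\label{curl}
The vorticity $\omega=\nab\times u$ and the current $\jj=\nab\times B$ satisfy $\|(\omega,\jj)\|_{Y^{m-2}}\lesssim1$.
\end{lem}
\begin{proof}
Divide the momentum equation by $\rho$, and take the curl of it and of the induction equation:
\begin{equation}\label{curl1}
\omega_t-\p_b\jj=Q_1,\qquad\jj_t-\rho\p_b\omega-\eps^2\kappa(\p_t\nab p)\times B=Q_2,
\end{equation}
where
\begin{align*}
Q_1&=[\p_t,\nab\times]u-[\p_b,\nab\times]B-\nab\rho^{-1}\times\nab P,\\
Q_2&=[\p_t,\nab\times]B-\rho[\p_b,\nab\times]u+\nab\rho\times\p_bu+\eps^2p_t\nab\times(\kappa B)+\eps^2\kappa([\nab,\p_t]p)\times B .
\end{align*}
The commutators have the coefficients $\nab u$ and $\nab(B/\rho)$. Hence $\|(Q_1,Q_2)\|_{Y^{m-2}}\le\CL$.

Following \cite{WZ,JWZ}, we differentiate $\nab p=-\rho u_t-B\times\jj$ in time:
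\[
\p_t\nab p=-\rho u_{tt}-B\times\jj_t-\rho_tu_t-B_t\times\jj .
\]
Since $(B\times\jj_t)\times B=(|B|^2I-B\otimes B)\jj_t$, the second equation in \eqref{curl1} becomes
\begin{equation}\label{curl2}
\mathsf A\jj_t-\rho\p_b\omega=\eps^2\kappa\rho\,B\times u_{tt}+Q_3,\qquad\mathsf A:=I+\eps^2\kappa(|B|^2I-B\otimes B)\ge I,
\end{equation}
with $\|Q_3\|_{Y^{m-2}}\le\CL$. The norm $\|u_{tt}\|_{Y^{m-2}}$ is part of $E$. So the entire right side of \eqref{curl2} is bounded by $\CL$ in $Y^{m-2}$.

Let $D=\p_b^l\p^\alpha$ with $|D|\le m-2$. The commutators $[D,\p_b]\jj$, $[D,\rho\p_b]\omega$ and $[D,\mathsf A]\jj_t$ are bounded in $L^2$ by $\CL$, because $(\omega,\jj)$ is bounded in $Y^{m-2}$ and $\jj_t$ in $Y^{m-3}$. Apply $D$ to the first equation in \eqref{curl1} and to \eqref{curl2}. Multiply by $\rho D\omega$ and $D\jj$ respectively, and use \eqref{skew}. This gives
\[
\ddt\io\big(\rho|D\omega|^2+\mathsf AD\jj\cdot D\jj\big)\,dx\le\CL .
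\]
The lemma follows by integration in time.
\end{proof}

\subsubsection{The div-curl reduction}

Let $\nu=(A^3_i)_i$. For a vector field $X$, the quantities $\nab\cdot X-\nu\cdot\p_3X$ and $\nab\times X-\nu\times\p_3X$ contain only $\TP X$. Hence
\begin{equation}\label{divcurl}
\p_3X=|\nu|^{-2}\big(\nu\,\nab\cdot X-\nu\times(\nab\times X)\big)+\mathcal M(\p\eta)\TP X
\end{equation}
for a smooth matrix function $\mathcal M$. Take $X=u$ or $X=B$. We have $\nab\cdot B=0$ and $\|\nab\cdot u\|_{Y^{m-2}}\le\eps^2\CL$. By \eqref{low} and Lemma \ref{curl}, the first term on the right of \eqref{divcurl} is $\lesssim1$ in $Y^{m-2}$.

Let $D=\p_b^l\p^\alpha$ have order $m$, with $\alpha_3\ge1$, and write $D=D'\p_3$. Applying $D'$ to \eqref{divcurl}, we find
\[
\|DX\|_0\lesssim1+\|D'\TP X\|_0+\|\mathcal M(\p\eta)\|_{Y^{m-2}}\|\TP X\|_{Y^{m-3}}\lesssim1+\|D'\TP X\|_0 .
\]
The word $D'\TP$ has order $m$ and contains one $\p_3$ fewer than $D$. Induction on $\alpha_3$, \eqref{tanS} and \eqref{low} yield $\mathcal S^2\lesssim1+\mathcal S$. In view of \eqref{eta}, we obtain
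\begin{equation}\label{k0}
\|(u,B)\|_{Y^m}+\|\p\eta\|_{Y^{m-1}}\lesssim1 .
\end{equation}

\subsection{Reduction of the pressure and of the time derivatives}

Divide the momentum equation by $\rho$ and take its divergence. Since $\nab\cdot B=0$ and $\nab\cdot u=-\p_t\log\rho$, we get
\begin{equation}\label{wave}
-\p_k(G^{kl}\p_lP)=JQ-J\p_t^2\log\rho\quad\text{in }\Om,\qquad P=0\quad\text{on }\Sigma,
\end{equation}
where
\[
G^{kl}=J\rho^{-1}A^k_iA^l_i,\qquad Q=\nab_iu^j\nab_ju^i-\nab_i(\rho^{-1}B^j)\nab_jB^i .
\]
The matrix $G$ is uniformly positive, and $\|G\|_{Y^{m-1}}\lesssim1$ by \eqref{k0}. Moreover $\nn G_{m-1,3}+\nn{JQ}_{m-2,2}\le\CL$.

For $0\le k\le m-2$ we write
\begin{align*}
\p_t^k(J\p_t^2\log\rho)&=\eps^2\kappa J\p_t^{k+2}P+r_k,\\
r_k&=-\tfrac12\eps^2\kappa J\p_t^{k+2}|B|^2+\eps^2[\p_t^k,\kappa J]p_{tt}-\gamma\eps^4\p_t^k(\kappa^2Jp_t^2).
\end{align*}
By \eqref{classes}, each term of $r_k$ is at most $\CL\eps^{2-k}$ in $Y^{m-2-k}$. Hence $\mu_{k+1}\|r_k\|_{Y^{m-2-k}}\le\eps\CL$. We apply $\p_t^k$ to \eqref{wave} and use Lemma \ref{elliptic} with $n=m-1-k$. For
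\[
X_k:=\mu_{k+1}\|\p\p_t^kP\|_{Y^{m-1-k}}
\]
this gives
\begin{equation}\label{Xk}
X_k\lesssim1+\eps^2\mu_{k+1}\|\p_t^{k+2}P\|_{Y^{m-2-k}}+\mu_{k+1}\Big(\|[\p_t^k,G]\p P\|_{Y^{m-1-k}}+\|\p_t^k(JQ)\|_{Y^{m-2-k}}\Big).
\end{equation}

\paragraph*{The pressure itself.} For $k=0$, the second term on the right of \eqref{Xk} is at most $\eps\CL$, and the last one is $\lesssim1$ by \eqref{k0}. So $X_0\lesssim1$. The momentum and induction equations then give
\begin{equation}\label{k1}
\|\p P\|_{Y^{m-1}}+\|(u_t,B_t)\|_{Y^{m-1}}\lesssim1 .
\end{equation}

\paragraph*{The top time derivative.} We have $\p P=\rho(\p\eta)^{\mathrm T}(\p_bB-u_t)$. Apply $\p_t^{m-1}$. By \eqref{classes} and \eqref{comm}, every term except $-\rho(\p\eta)^{\mathrm T}\p_t^mu$ is at most $\CL\mu_{m-1}^{-1}$ in $L^2$. Since $\mu_m=\eps\mu_{m-1}$, the estimate \eqref{tanT} gives
\[
X_{m-1}\lesssim1,\qquad X_m:=\mu_{m+1}\|\p_t^mP\|_0\lesssim1 .
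\]

\paragraph*{Descent.} Let $1\le k\le m-2$. For $k=1$, the last term in \eqref{Xk} is $\lesssim1$ by \eqref{k0} and \eqref{k1}. For $k\ge2$ we have $\mu_{k+1}=\eps\mu_k$, so that this term is at most $\eps\CL$ by \eqref{comm} and the bound for $JQ$. Furthermore $\eps^2\mu_{k+1}=\mu_{k+3}$. By Lemma \ref{calculus}(i), \eqref{Xk} therefore reduces to
\[
X_k\lesssim1+X_{k+2}.
\]
Starting from $X_m$ and $X_{m-1}$, we conclude that
\begin{equation}\label{Pall}
X_k\lesssim1\qquad(0\le k\le m).
\end{equation}

\paragraph*{Time derivatives of $u$ and $B$.} For $2\le k\le m$,
\begin{align*}
\p_t^ku&=\p_b\p_t^{k-1}B-\rho^{-1}A^{\mathrm T}\p\p_t^{k-1}P-[\p_t^{k-1},\rho^{-1}A^{\mathrm T}]\p P,\\
\p_t^kB&=\p_t^{k-1}(\rho\p_bu)+\eps^2\p_t^{k-1}(\kappa p_tB).
\end{align*}
Multiply by $\mu_k$ and take the norm of $Y^{m-k}$. The term with $\p\p_t^{k-1}P$ is $\lesssim X_{k-1}$. The term with the factor $\eps^2$ is at most $\mu_k\eps^{3-k}\CL=\eps\CL$. The other three terms are $\lesssim1$ for $k=2$, by \eqref{k0} and \eqref{k1}. For $k\ge3$ they are at most $\CL\mu_k/\mu_{k-1}=\eps\CL$. Thus
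\begin{equation}\label{uall}
\mu_k\|\p_t^k(u,B)\|_{Y^{m-k}}\lesssim1\qquad(2\le k\le m).
\end{equation}

\subsection{Closing the uniform estimates}

The bounds \eqref{k0}, \eqref{k1}, \eqref{Pall} and \eqref{uall} say that $E\lesssim1$. This proves Proposition \ref{apriori}. To deduce Theorem \ref{thm1}, we use the theory for fixed Mach number.

\begin{thm}[Lindblad--Zhang {\cite[Section 1.3]{LZ}}]\label{LZ}
Fix $\eps>0$. Let the data be smooth and compatible to all orders, with density bounded away from zero, and let them satisfy \eqref{constraint} and the sign condition. Then \eqref{L} has a smooth solution on some time interval. It can be continued as long as $J$, $\rho$ and $\ta$ stay bounded away from zero and the space-time derivatives of $(\eta,u,B,P)$ of order at most $9$ stay bounded in $L^2(\Om)$. Solutions with these bounds are unique, whether or not they are smooth.
\end{thm}

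The continuation criterion in \cite{LZ} is stated in terms of anisotropic energies. The energy of order $8$ is dominated by the quantities above. Each higher energy satisfies an inequality which is linear in that energy, with coefficients controlled by the preceding one. This gives the form stated here.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that the data are smooth and compatible to all orders. Enlarge $C_0$ so that $E(0)\le C_0$, and take $\Lambda=2C_0$, $T=T_\Lambda$, $\eps_0=\eps_\Lambda$. Since $E$ is continuous, Proposition \ref{apriori} shows that its conclusions hold on the part of $[0,T]$ where the smooth solution exists. As $m\ge20$, for fixed $\eps$ they imply the bounds required in Theorem \ref{LZ}. So the solution exists on $[0,T]$.

For general data, fix $\eps$ and use Lemma \ref{approx} to approximate them in $H^s$ by smooth data that are compatible to all orders. The approximations eventually satisfy the hypotheses with $M+1$ and $c_0/2$ in place of $M$ and $c_0$. The corresponding solutions exist on a common interval, which does not depend on $\eps$, and a subsequence converges in $C^2([0,T]\times\overline\Om)$. The fields $b$ converge in $C^{m+1}$, so the bound on $E$ passes to the limit by weak lower semicontinuity. Uniqueness follows from Theorem \ref{LZ}.
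\end{proof}

\section{The limit to the incompressible MHD system}\label{limit}

In this section all constants depend only on $m,M,c_0,\gamma$.

\subsection{Compactness}

By Theorem \ref{thm1}, the following bounds are uniform in $\eps$:
\[
(\eta,u,B,P,P_t)\in L^\infty(0,T;H^{m/2}),\qquad(u_t,B_t,u_{tt},B_{tt})\in L^\infty(0,T;H^{m/2-1}).
\]
Moreover $\rho-1$ and $\nab\cdot u$ are $O(\eps^2)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^\sigma)$ for all $\sigma<m/2$. The limit $(\eta^0,u^0,B^0,P^0)$ solves \eqref{IMHD}, obeys the same bounds, and has $\ta^0\ge c_0/4$. Its pressure solves
\begin{equation}\label{P0}
-\p_k(G^{0,kl}\p_lP^0)=Q^0,\qquad P^0|_\Sigma=0,
\end{equation}
which is \eqref{wave} with $\rho=J=1$. Differentiating \eqref{P0} twice in time and using standard elliptic regularity, we find that $P^0_{tt}$ is bounded in $L^\infty(0,T;H^{m/2-1})$.

We fix one such limit and prove \eqref{rate} for every $\eps$. By interpolation, this gives the convergence of the whole family.

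\subsection{The equations for the difference}

Put $\xi=\eta-\eta^0$ and
\[
V=u-u^0-\xi\cdot\nab^0u^0,\qquad\BB=B-B^0,\qquad\PP=P-P^0-\xi\cdot\nab^0P^0,\qquad\pp=\PP-B\cdot\BB .
\]
Let $d=\|(\xi,V,\BB)\|_0$ and $\theta=\eps^2+\delta_\eps$. The functions $\xi,V,\BB$ are bounded in $H^9$. Hence $d\lesssim1$ and
\begin{equation}\label{interp}
\|(\xi,V,\BB,u-u^0)\|_j\lesssim d^{1-j/9}\qquad(0\le j\le9).
\end{equation}
Subtract \eqref{P0} from \eqref{wave}. Since $\|\p_t^2\log\rho\|_0\lesssim\eps$, the $H^1$ estimate for the Dirichlet problem gives
\begin{equation}\label{dP}
\|P-P^0\|_1+\|\PP\|_0\lesssim\eps+\|(\xi,u-u^0,\BB)\|_1\lesssim\eps+d^{8/9}.
\end{equation}

The chain rule gives $\nab_if=\nab^0_if-(\nab_i\xi^j)\nab^0_jf$. It leads to the exact identities
\[
\nab P-\nab^0P^0=\nab\PP+\xi^j\nab\nab_j^0P^0,\qquad\nab\cdot u=\nab\cdot V+\xi^j\nab_i\nab^0_ju^{0,i}.
\]
In the last term we may replace $\nab_i$ by $\nab_i-\nab_i^0$, because $\nab^0\cdot u^0=0$. This term is therefore $O(|\xi||\p\xi|)$.

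A direct computation shows that $p_t=\pp_t+f$, where
\[
f=\p_t\big(P^0-\tfrac12|B^0|^2+\xi\cdot\nab^0P^0+\tfrac12|\BB|^2\big).
\]
The functions $f$, $f_t$ and $\p f$ are uniformly bounded. We remove $f$ from the continuity equation by the corrector
\[
W=J^{-1}\p_3\eta\int_0^{y_3}\kappa Jf\,dy_3',\qquad\UU=V+\eps^2W .
\]
By the Piola identity $\p_k(JA^k_i)=0$, we have $\nab\cdot W=\kappa f$. Also $W$, $W_t$ and $\p W$ are uniformly bounded.

Subtracting \eqref{IMHD} from \eqref{L}, we find that $(\UU,\BB,\PP)$ solves \eqref{lin} with
\begin{align*}
R_1&=(1-\rho)u^0_t+(\rho\p_b-\p_{b^0})B^0-\xi^j\nab\nab^0_jP^0-\rho\p_t(\xi\cdot\nab^0u^0)+\eps^2\rho W_t,\\
R_2&=(\rho\p_b-\p_{b^0})u^0+\rho\p_b(\xi\cdot\nab^0u^0)+\eps^2(\kappa fB-\rho\p_bW),\\
R_3&=-\xi^j(\nab_i-\nab^0_i)\nab^0_ju^{0,i}.
\end{align*}
We have $\|b-b^0\|_0\lesssim\theta$ and
\[
\xi_t=V+\xi\cdot\nab^0u^0,\qquad\p_b\xi=\rho^{-1}B-B^0-(\p_b-\p_{b^0})\eta^0 .
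\]
Therefore $\|(R_1,R_2)\|_0\lesssim d+\theta$. By \eqref{interp}, \eqref{dP} and Young's inequality,
\begin{equation}\label{R3}
\|R_3\|_0\|\PP\|_0\lesssim\|\xi\|_0\|\xi\|_3(\eps+d^{8/9})\lesssim d^{5/3}(\eps+d^{8/9})\lesssim d^2+\eps^6 .
\end{equation}

\subsection{The convergence rate}

On $\Sigma$ we have $\PP=\ta^0|N^0|^{-1}\xi\cdot N^0$. The identity \eqref{normal} for the limit flow gives $V\cdot N^0=\p_t(\xi\cdot N^0)$. Hence
\[
\UU\cdot N=\p_t(\xi\cdot N^0)+\eps^2W\cdot N+V\cdot(N-N^0).
\]
Set $\mathcal E_\Sigma=\frac12\int_\Sigma\ta^0|N^0|^{-1}(\xi\cdot N^0)^2dy'$. By the trace theorem and \eqref{interp},
\[
\Big|\int_\Sigma\PP\,\UU\cdot N\,dy'-\ddt\mathcal E_\Sigma\Big|\lesssim\mathcal E_\Sigma+\eps^2|\xi\cdot N^0|_0+\|\xi\|_1\|V\|_1\|\xi\|_3\lesssim\mathcal E_\Sigma+\eps^4+d^{22/9}.
\]
Let $\mathcal F=\mathcal E+\mathcal E_\Sigma+\|\xi\|_0^2$, so that $d^2\lesssim\mathcal F+\eps^4$. Lemma \ref{identity} and \eqref{R3} now yield
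\[
\ddt\mathcal F\lesssim\mathcal F+\theta^2 .
\]
At $t=0$ we have $\xi=0$ and $d\lesssim\delta_\eps$. By \eqref{dP}, $\eps\|\pp(0)\|_0\lesssim\eps^2+\eps\delta_\eps^{8/9}\lesssim\theta$. Thus $\mathcal F(0)\lesssim\theta^2$, and Gr\"onwall's inequality gives $d\lesssim\theta$ on $[0,T]$. This is the first estimate in \eqref{rate}. The second follows from it and \eqref{dP}. The proof of Theorem \ref{thm2} is complete. \qed

\appendix
\section{Preliminary lemmas}\label{appA}

Here $b\in C^{m+1}(\overline\Om)$ is tangent to $\Sigma$, all orders are at most $m+1$, and constants may depend on $\|b\|_{C^{m+1}}$.

\begin{lem}\label{calculus}
\begin{enumerate}
\item[(i)] Permuting the letters of a word changes it by a combination of words of lower order. In particular, $\p_b$ maps $Y^n$ to $Y^{n-1}$, and $\p$ maps $Y^n$ to $Y^{n-2}$. If $f|_\Sigma=0$, then $\|f\|_{Y^n}\lesssim\|\p f\|_{Y^{(n-1)_+}}$.
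\item[(ii)] If $n\le\min(n_1,n_2)$ and $n_1+n_2\ge n+7$, then $\|fg\|_{Y^n}\lesssim\|f\|_{Y^{n_1}}\|g\|_{Y^{n_2}}$. If $D=\p_b^l\p^\alpha$, $|D|\le n$ and $n\ge8$, then $\|[D,f]g\|_0\lesssim\|f\|_{Y^n}\|g\|_{Y^{n-1}}$.
\item[(iii)] Let $n\ge7$. Bounds in $Y^n$, and bounds for $\nn\cdot_{n,r}$, are preserved by products and by composition with smooth functions, uniformly in $\eps$. For $1\le k\le n$,
\begin{equation}\label{comm}
\mu_k\|[\p_t^k,f]g\|_{Y^{n-k}}\lesssim\nn f_{n,3}\nn g_{n,1}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) The only nontrivial commutator is $[\p_k,\p_b]=\p_kb\cdot\p$, which has order $2$ instead of $3$. For the last assertion, use the Poincar\'e inequality and note that a nonempty spatial word ends with $\p$ or with $b\cdot\p$.

(ii) We have $Y^4\subset H^2\subset L^\infty$. The Leibniz rule produces terms $D_1f\,D_2g$ with $|D_1|+|D_2|\le n$. If $n_1+n_2\ge n+7$, then $|D_1|\le n_1-4$ or $|D_2|\le n_2-4$, so one of the factors is bounded. For the commutator, $|D_2|\le n-1$, and either $|D_1|\le n-4$ or $|D_2|\le3\le n-5$.

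(iii) In a product of words of total order at most $n$, at most one word has order greater than $n-4$. This settles the regularity. The powers of $\eps$ are controlled by
\[
\sum_j(k_j-r)_+\le\Big(\sum_jk_j-r\Big)_+,\qquad(i-3)_++(k-i-1)_+\le(k-2)_+\quad(1\le i\le k).\qedhere
\]
\end{proof}

\begin{lem}\label{elliptic}
Let $G$ be a symmetric matrix with $G\ge K^{-1}I$ and $\|G\|_{Y^{m-1}}\le K$. If
\[
-\p\cdot(G\p\pi)=\p\cdot F+h\ \text{ in }\Om,\qquad\pi|_\Sigma=0,
\]
then, for $0\le n\le m-1$,
\[
\|\p\pi\|_{Y^n}\le C(K)\big(\|F\|_{Y^n}+\|h\|_{Y^{(n-1)_+}}\big).
\]
\end{lem}
\begin{proof}
For $n=0$, multiply by $\pi$ and use the Poincar\'e inequality. Let $n\ge1$, and assume the result for smaller indices. Let $X=\tau\cdot\p$ be one of $\p_b,\p_1,\p_2$, with $|X|\le n$. Put $\Phi=G\p\pi+F$, so that $\p\cdot\Phi=-h$. We have
\[
X(\p\cdot\Phi)=\p\cdot(X\Phi-\Phi\cdot\p\tau)+\Phi\cdot\p(\p\cdot\tau),\qquad Xh=\p\cdot(\tau h)-h\,\p\cdot\tau .
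\]
Hence $X\pi$ vanishes on $\Sigma$ and solves the same equation, with data
\[
F'=XF+(XG)\p\pi+G[X,\p]\pi-\Phi\cdot\p\tau+\tau h,\qquad h'=\Phi\cdot\p(\p\cdot\tau)-h\,\p\cdot\tau .
\]
By Lemma \ref{calculus}(ii),
\[
\|(F',h')\|_{Y^{n-|X|}}\le C(K)\big(\|F\|_{Y^n}+\|h\|_{Y^{n-1}}+\|\p\pi\|_{Y^{n-1}}\big).
\]
The induction hypothesis therefore bounds $\|\p\p_b\pi\|_{Y^{n-1}}$ and, if $n\ge2$, $\|\p\TP\pi\|_{Y^{n-2}}$. For $n\ge2$ we also solve the equation for $\p_3^2\pi$, using $G^{33}\ge K^{-1}$, and obtain the bound for $\|\p_3^2\pi\|_{Y^{n-2}}$. These norms and $\|\p\pi\|_{Y^{n-1}}$ together control $\|\p\pi\|_{Y^n}$.
\end{proof}

\section{The initial data}\label{appB}

We write $f_k=\p_t^kf|_{t=0}$ for the time derivatives computed from the equations. We repeatedly use that multiplication maps $H^{s-i}\times H^{s-j}$ to $H^{s-i-j}$ when $i+j\le s$.

\begin{lem}\label{initial}
If \eqref{prep} holds and $\eps$ is small, then
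\[
\mu_k\|(u_k,B_k)\|_{s-k}+\mu_{k+1}\|(p_k,P_k)\|_{s-k}\lesssim1\qquad(0\le k\le m).
\]
In particular $E(0)\lesssim1$.
\end{lem}
\begin{proof}
The case $k=0$ is contained in \eqref{prep}. Assume the bounds up to index $k$. Then, up to that index, the time derivatives of $u,B$, of $p,P$ and of $\p\eta,\rho,\kappa$ have the powers of $\eps$ recorded in \eqref{classes}. All norms below are those of $H^{s-k-1}$.

First, $u_{k+1}=\p_t^k(\p_bB-\rho^{-1}\nab P)|_{t=0}$ is $O(\eps^{-(k-1)_+})$, as required.

Next we show that $p_{k+1}=O(\eps^{-k})$. For $k=0$ this follows from $\eps^2\kappa p_1=-\p\cdot u_0$ and \eqref{prep}. For $k\ge1$, equation \eqref{wave} gives, at $t=0$,
\[
\eps^2\kappa p_{k+1}=\p_t^{k-1}\big(\nab\cdot(\rho^{-1}\nab P)+Q\big)-\eps^2[\p_t^k,\kappa]p_t .
\]
The commutator term is $O(\eps^{3-k})$. If $k\ge2$, the first term on the right is $O(\eps^{2-k})$ by the induction hypothesis. If $k=1$, it differs from the last expression in \eqref{prep} by $O(\eps^2)$, because $\|\rho_0-1\|_s\lesssim\eps^2$. So it is $O(\eps)$. In all cases $p_{k+1}=O(\eps^{-k})$.

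Finally, $B_{k+1}=\p_t^k(\rho\p_bu+\eps^2\kappa p_tB)|_{t=0}$ is $O(\eps^{-(k-2)_+})$. The bound for $P_{k+1}$ follows from $P=p+\frac12|B|^2$.
\end{proof}

The next lemma adapts the method of Rauch--Massey \cite{RM}. It also provides the approximation that is assumed as a hypothesis in the finite-regularity existence theorem of \cite{LZ}.

\begin{lem}\label{approx}
Fix $\eps$. Let $U_0=(u_0,B_0,P_0)\in H^s$ have positive density, satisfy \eqref{constraint}, and be compatible up to order $s-1$. Then $U_0$ is a limit in $H^s$ of smooth data that satisfy \eqref{constraint} and are compatible to all orders.
\end{lem}
\begin{proof}
Let $\Gamma_j(U_0)=P_j|_\Sigma$. For $j\le s-1$, the map $\Gamma_j$ is continuous from $H^s(\Om)$ to $H^{s-j-1/2}(\Sigma)$. The system has the form $U_t=\mathfrak A^k(U)\nab_kU$. In $\p_t^jU|_{t=0}$, the only term containing $\p_3^jU_0$ is $\mathfrak A^3(U_0)^j\p_3^jU_0$, and all other terms involve fewer normal derivatives of each factor. On $\Sigma$, where $B^3_0=0$, the rows of $\mathfrak A^3\p_3U$ that correspond to $P$ and $u^3$ are
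\[
-(\eps^{-2}\kappa^{-1}+|B|^2)\,\p_3u^3\qquad\text{and}\qquad-\rho^{-1}\p_3P .
\]
Consequently
\begin{equation}\label{tri}
\Gamma_j(U_0)=c_j(U_0)\,\p_3^jz_j+\Gamma_j'(U_0),
\end{equation}
where $z_j=P_0$ for even $j$ and $z_j=u_0^3$ for odd $j$. The smooth function $c_j$ does not vanish, and it equals $1$ for $j=0$. The remainder $\Gamma_j'$ depends only on the traces $\p_3^iU_0|_\Sigma$ with $i<j$ and on their tangential derivatives.

Approximate $U_0$ in $H^s$ by smooth functions. We may assume that they satisfy \eqref{constraint}, since the Leray projection is bounded on $H^s$ and preserves smoothness. Choose bounded lifting operators $\mathcal L_j:H^{s-j-1/2}(\Sigma)\to H^s(\Om)$ that preserve smoothness and satisfy $\p_3^i\mathcal L_jg=\delta_{ij}g$ on $\Sigma$ for $i\le j$. For $j=0,\dots,s-1$ in turn, replace $z_j$ by $z_j-\mathcal L_j(\Gamma_j/c_j)$. By \eqref{tri}, this makes $\Gamma_j$ vanish and does not change $\Gamma_i$ for $i<j$. By continuity, and because $\Gamma_j(U_0)=0$, each correction tends to zero in $H^s$ along the approximating sequence.

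For $j\ge s$ we continue in the same way. Near each component $\{y_3=\pm1\}$ of $\Sigma$ we add to $z_j$ the function
\[
-\frac{\Gamma_j}{c_j}(y')\,\frac{(y_3\mp1)^j}{j!}\,\chi\Big(\frac{y_3\mp1}{h_j}\Big),
\]
where $\chi$ is a cutoff equal to $1$ near $0$. Its $H^j$ norm tends to zero with $h_j$. If the $h_j$ decrease fast enough, the sum of these corrections converges in every Sobolev space and is as small as we wish in $H^s$. The resulting data are compatible to all orders.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdata}]
We solve a system of Dirichlet problems, in the spirit of \cite{LL}. Put $\lambda=\eps^2$, $B_0=B_0^0$ and $u_0=u_0^0+\p\phi$. The unknowns are
\[
\phi\in H^{s+1}\cap H^1_0,\qquad P_k\in H^{s-k}\cap H^1_0\quad(0\le k\le s-2),
\]
and we set $P_{s-1}=P_s=0$. Regard the $P_k$ as the time derivatives of $P$ at $t=0$. Then \eqref{eos} and the equations
\[
\eta_t=u,\qquad\rho u_t=B\cdot\nab B-\nab P,\qquad(I+\lambda\kappa B\otimes B)B_t=B\cdot\nab u+\lambda\kappa P_tB
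\]
determine $(u_k,B_k)\in H^{s-k}$ for $k\le s$. They are smooth functions of the unknowns and of $\lambda$ near $0$. It remains to impose the continuity equation:
\[
\mathcal K_k:=\p_t^k(\lambda\kappa p_t+\nab\cdot u)|_{t=0}=0\quad\text{in }H^{s-1-k},\qquad0\le k\le s-1 .
\]
At $\lambda=0$ we have $\mathcal K_0=\Delta\phi$. For $k\ge1$, $\mathcal K_k$ equals $-\Delta P_{k-1}$ plus a function of $\phi,P_0,\dots,P_{k-2}$. This triangular system has a unique solution, in which $\phi=0$ and $P_0=P_0^0$. Its linearization is triangular with Dirichlet Laplacians on the diagonal, and so it is an isomorphism.

The implicit function theorem gives a solution for small $\lambda$, with $\|\p\phi\|_s+\|P_0-P_0^0\|_s\le C\lambda$. Since all the equations of \eqref{L} now hold at $t=0$ together with their first $s-1$ time derivatives, the $P_k$ are the time derivatives generated by the data. They vanish on $\Sigma$, so the data are compatible up to order $s-1$. Condition \eqref{prep} and the bound $-n\cdot\p P_0\ge c_0$ follow from the $O(\eps^2)$ closeness to $(u_0^0,P_0^0)$.
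\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ala} T. Alazard, Incompressible limit of the nonisentropic Euler equations with the solid wall boundary conditions, \emph{Adv. Differential Equations} 10 (2005), 19--44.
\bibitem{Ali} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.
\bibitem{Chen} S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary, \emph{Front. Math. China} 2 (2007), 87--102.
\bibitem{DL} M. Disconzi, C. Luo, On the incompressible limit for the compressible free-boundary Euler equations with surface tension in the case of a liquid, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 829--897.
\bibitem{GW} X. Gu, Y. Wang, On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations, \emph{J. Math. Pures Appl.} 128 (2019), 1--41.
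\bibitem{HL} C. Hao, T. Luo, A priori estimates for free boundary problem of incompressible inviscid magnetohydrodynamic flows, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 805--847.
\bibitem{HY} C. Hao, S. Yang, Hadamard well-posedness and nonuniform dependence for the incompressible free-boundary ideal MHD equations, arXiv:2610.26268.
\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru, M. Taylor, Sharp well-posedness for the free boundary MHD equations, arXiv:2412.15625.
\bibitem{JWZ} Q. Ju, J. Wang, J. Zhang, Uniform anisotropic regularity and low Mach number limit of non-isentropic ideal MHD equations with a perfectly conducting boundary, arXiv:2412.09943.
\bibitem{KM} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, \emph{Comm. Pure Appl. Math.} 34 (1981), 481--524.
\bibitem{LL} H. Lindblad, C. Luo, A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit, \emph{Comm. Pure Appl. Math.} 71 (2018), 1273--1333.
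\bibitem{LZ} H. Lindblad, J. Zhang, Anisotropic regularity of the free-boundary problem in compressible ideal magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2106.12173.
\bibitem{Luo} C. Luo, On the motion of a compressible gravity water wave with vorticity, \emph{Ann. PDE} 4 (2018).
\bibitem{LuZ} C. Luo, J. Zhang, Compressible gravity-capillary water waves with vorticity: local well-posedness, incompressible and zero-surface-tension limits, preprint (2022).
\bibitem{MS} G. M\'etivier, S. Schochet, The incompressible limit of the non-isentropic Euler equations, \emph{Arch. Ration. Mech. Anal.} 158 (2001), 61--90.
\bibitem{OS} M. Ohno, T. Shirota, On the initial-boundary-value problem for the linearized equations of magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 144 (1998), 259--299.
\bibitem{RM} J. Rauch, F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, \emph{Trans. Amer. Math. Soc.} 189 (1974), 303--318.
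\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.
\bibitem{Sec} P. Secchi, The incompressible limit of the equations of compressible ideal magneto-hydrodynamics with perfectly conducting boundary, arXiv:2406.11425.
\bibitem{TW} Y. Trakhinin, T. Wang, Well-posedness of free boundary problem in non-relativistic and relativistic ideal compressible magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 1131--1176.
\bibitem{WZ} J. Wang, J. Zhang, Incompressible limit of compressible ideal MHD flows inside a perfectly conducting wall, arXiv:2308.01142.
\bibitem{Zres} J. Zhang, A priori estimates for the free-boundary problem of compressible resistive MHD equations and incompressible limit, preprint (2019); see also arXiv:2012.13931.
\bibitem{Zcvs1} J. Zhang, Well-posedness and incompressible limit of current-vortex sheets with surface tension in compressible ideal MHD, arXiv:2312.11254.
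\bibitem{Zcvs2} J. Zhang, On the incompressible limit of current-vortex sheets with or without surface tension, preprint (2024).
\end{thebibliography}
\end{document}
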